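\documentclass[11pt]{amsart}
\usepackage[text={5.6in,8.4in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\def\M{\mathcal M}
\def\E{\mathscr E}
\def\K{\mathcal K}
\def\W{\mathcal W}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\let\div\relax
\DeclareMathOperator{\div}{div}

\title[A short proof for the Lorentzian Calder\'on problem]{A short proof of uniqueness in the Lorentzian Calder\'on problem under curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

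\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Alexakis, Feizmohammadi and Oksanen that the Cauchy data of a wave equation determine its potential on Lorentzian manifolds satisfying a curvature bound. The difference of two waves with the same Cauchy data is shown to depend on the initial data of one of them through an operator that is both local and smoothing, and therefore zero. The proof needs only the basic theory of the direct problem and one Carleman estimate, which we derive by integration by parts. Exact controllability, propagation of singularities and Gaussian beams are not used, and two of the original hypotheses are removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,g)$ be a smooth Lorentzian manifold of dimension $1+n$, $n\geq1$, and signature $(-,+,\dots,+)$. Suppose that $\M$ is connected and that $\p\M$ is timelike. To a potential $V\in C^\infty(\M)$, possibly complex valued, one associates the Cauchy data set
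\[
\mathscr C(V)=\{(u,\p_\nu u)|_{\p\M}\,:\,u\in C^\infty(\M),\ (\Box+V)u=0\},
\]
where $\Box=-\div\nabla$ and $\nu$ is the outward unit normal. The Lorentzian Calder\'on problem asks whether $\mathscr C(V)$ determines $V$. Alexakis, Feizmohammadi and Oksanen \cite{AFO1} gave a positive answer for a class of metrics that need not be real analytic in any variable. The purpose of this paper is to give a simpler proof of their theorem.

We write $\pair{X,Y}=g(X,Y)$, denote the curvature tensor by $R$, and denote the causal future and past of a point $p$ by $J^\pm(p)$. The exterior of the double null cone at $p$ is
\[
\E_p=\M\setminus(J^+(p)\cup J^-(p)).
\]
The following hypotheses are taken from \cite{AFO1}.
\begin{enumerate}
\item[(H1)] $\M$ carries a smooth, proper surjection $\tau:\M\to\R$ whose differential is timelike.
\item[(H2)] For some $K\in\R$, all tangent vectors $X,Y$ at a common point satisfy
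\[
\pair{R(X,Y)Y,X}\leq K\big(\pair{X,X}\pair{Y,Y}-\pair{X,Y}^2\big).
\]
If $K>0$, the supremum of the lengths of spacelike geodesics is less than $\pi/(2\sqrt K)$.
\item[(H3)] For each $p\in\M$, the map $\exp_p$ takes the spacelike vectors in its maximal domain diffeomorphically onto $\E_p$.
\item[(H4)] No null geodesic is trapped. That is, when $\M$ is embedded as a closed subset of a slightly larger Lorentzian manifold $\widetilde\M$ without boundary, each null geodesic of $\M$ continues into $\widetilde\M\setminus\M$ in both directions.
\end{enumerate}

\begin{theorem}\label{t0}
Suppose that (H1)--(H4) hold and let $V_1,V_2\in C^\infty(\M)$. If $\mathscr C(V_1)\subset\mathscr C(V_2)$, then $V_1=V_2$.
\end{theorem}

This contains the main theorem of \cite{AFO1}, which makes two further assumptions: that a null geodesic is the only causal path between any two of its points, and that null geodesics have finite order of contact with $\p\M$. We need neither. Moreover, the inclusion is used only for the pairs in $\mathscr C(V_1)$ whose first component is zero. The same method gives the local-in-time result of \cite{AFO1}, see Theorem~\ref{t1} below.

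\subsection{Previous literature}

For time-independent coefficients the problem is solved by Belishev's Boundary Control method \cite{Bel}, combined with Tataru's unique continuation theorem \cite{Ta}. Time-dependent potentials in the Minkowski geometry were first recovered by Stefanov \cite{St}. We refer to \cite{AFO1} for the subsequent history, and discuss only the work closest to Theorem~\ref{t0}.

The proof in \cite{AFO1} first reduces the Cauchy data set to a Dirichlet-to-Neumann map. It then establishes unique continuation in $\E_p$ for distributions, by propagation of singularities and a Carleman estimate with a degenerate weight. The theorem of Bardos, Lebeau and Rauch \cite{BLR} gives exact controllability in negative Sobolev spaces, and hence waves that focus at a point. These determine the point values of solutions up to a factor, which is finally shown to be locally constant with the help of Gaussian beams.

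The unique continuation step has since been revisited. In \cite{AFO2} it is reduced to H\"ormander's theorem by a conformal change of the metric, under a weaker curvature condition. Jena and Shao \cite{JS} derive it from a global Carleman estimate, under different curvature bounds. Both papers rely on \cite{AFO1} to pass from unique continuation to the potential. The extension to vector bundles by Gomes and Oksanen \cite{GO} also uses exact controllability and Gaussian beams.

A recent approach, based on progressing waves and weighted estimates, avoids control theory. Oksanen, Rakesh and Salo \cite{ORS} use it to compare metrics that equal the Minkowski metric outside a compact set. Filippas and Oksanen \cite{FO} use it to recover a potential under a null cone foliation condition, with no curvature bound. Their potentials are compactly supported in a relatively compact domain, and their data are given on its whole boundary. These results do not cover Theorem~\ref{t0}, where the data are only lateral and nothing is assumed about $V_1-V_2$ at early or late times.

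\subsection{Outline of the key ideas}

Let $u_1$ be a smooth wave for $V_1$ that vanishes on $\p\M$ and has initial data $\phi$ on a level set $S$ of $\tau$. By assumption, there is a wave $u_2$ for $V_2$ with the same Cauchy data on $\p\M$. We study the operator
\[
A\phi=(u_2-u_1)|_S.
\]
Finite speed of propagation and unique continuation in the sets $\E_p$ show that $\supp A\phi\subset\supp\phi$. On the other hand, $u_2-u_1$ solves a wave equation with the source $(V_1-V_2)u_1$, and this makes $A$ bounded from $L^2$ to $H^1$. An operator with these two properties vanishes: it commutes with multiplication by the indicator function of a ball, while a function in $H^1$ cannot jump. As $S$ is arbitrary, $u_1=u_2$, and so $V_1=V_2$. This argument replaces the control theory and the Gaussian beams, and is the main new point.

Both properties of $A$ come from a single Carleman estimate of the classical kind. The spacelike distance from $p$ is only weakly pseudoconvex, but a convex function of it becomes an admissible weight once a small multiple of $e^{\lambda\tau}$ is added.

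Several ingredients are borrowed. The idea of transferring vanishing in $\E_p$ from one equation to the other is that of \cite{AFO1}. The convexity of $e^{\lambda\tau}$ is used in \cite{AFO2} to choose the conformal factor. Combining estimates centered at two points is familiar from observability theory, see \cite{Sh,JS}. That a local operator cannot be smoothing is in the spirit of Peetre's theorem \cite{Pe}. We prove all of these steps, and quote only standard facts on causality and on the direct problem.

\subsection{Organization of the paper}

Section~\ref{sec_prelim} recalls the standard facts. Section~\ref{sec_r} constructs the weight, and Section~\ref{sec_est} derives the estimates. Theorem~\ref{t0} is proved in Section~\ref{sec_proof}, and its local-in-time version in Section~\ref{sec_local}. The appendix settles a point about the regularity of causal paths.

\section{Preliminaries}\label{sec_prelim}

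\subsection{Notations}

Hypotheses (H1)--(H4) are in force until the end of Section~\ref{sec_proof}. As $\p\M$ is timelike, a partition of unity gives a timelike vector field $Z$, tangent to $\p\M$, with $Z\tau=1$. Its flow is complete because $\tau$ is proper. Thus we may write
\[
\M=\R\times M_0,\qquad \tau=t,\qquad Z=\p_t,
\]
with $M_0$ compact and connected, and we take $\p_t$ to be future pointing. Let $S_t=\{t\}\times M_0$ and $Q_T=[-T,T]\times M_0$, and let $N$ be the future unit normal of the slices $S_t$.

The relation $q\in J^+(p)$ is closed in $\M\times\M$. This is standard if causal paths are allowed to be Lipschitz \cite{AFS}. Appendix~\ref{app} checks it for the piecewise smooth paths used in \cite{AFO1}. In particular $\E_p$ is open. If $p=(t_0,x_0)$, then $\E_p$ is disjoint from $\R\times\{x_0\}$, and
\begin{equation}\label{intervals}
I_x=\{t:(t,x)\in\E_p\}\ \text{ is an open interval containing $t_0$, for all $x\neq x_0$.}
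\end{equation}
Indeed, the lines $\R\times\{x\}$ are timelike, and $t$ is strictly monotone on causal paths.

Integrals are taken with respect to the volume densities induced by $g$, while $|dw|$ refers to an auxiliary Riemannian metric on $\M$. We write
\[
\|w\|_{H^1(\K)}^2=\int_\K(|w|^2+|dw|^2),\qquad E(w,t)^2=\int_{S_t}(|w|^2+|dw|^2),
\]
for compact $\K\subset\M$ and $t\in\R$. The space $H^1(S_t)$ is the usual Sobolev space of the slice. Finally,
\[
\W=\{w\in C^\infty(\M): w=\p_\nu w=0\text{ on }\p\M\}.
\]

\subsection{The direct problem}

Let $P=\Box+V$ with $V\in C^\infty(\M)$. We use the following classical facts, see \cite[Section 24.1]{Ho3} and, for the support property, for example \cite[Theorem 4.12]{CS}. Given $F\in C_c^\infty(\M^\inter)$ and $\phi=(\phi_0,\phi_1)\in C_c^\infty(S_{t_0}^\inter)^2$, the problem
\[
Pu=F,\qquad u|_{\p\M}=0,\qquad (u,Nu)|_{S_{t_0}}=\phi
\]
has a unique smooth solution. When $F=0$ we denote it by $u_\phi$, and then
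\begin{equation}\label{speed}
\supp u_\phi\subset J^+(\supp\phi)\cup J^-(\supp\phi).
\end{equation}
Every smooth $w$ that vanishes on $\p\M$ obeys the energy estimate
\begin{equation}\label{energy}
E(w,t)\leq C_T\big(E(w,t')+\|Pw\|_{L^2(Q_T)}\big),\qquad t,t'\in[-T,T].
\end{equation}

By duality, it follows for $|t_0|<T$ that
\begin{equation}\label{L2}
\|u_\phi\|_{L^2(Q_T)}\leq C_T\|\phi\|_{L^2(S_{t_0})}.
\end{equation}
To see this, take $F\in C_c^\infty((t_0,T)\times M_0^\inter)$ and solve $Pv=F$ with $v|_{\p\M}=0$ and zero data on $S_T$. Green's formula and \eqref{energy} give
\[
\Big|\int u_\phi F\Big|=\Big|\int_{S_{t_0}}(\phi_0Nv-\phi_1v)\Big|\leq C\|\phi\|_{L^2}\|F\|_{L^2}.
\]
The region $t<t_0$ is treated in the same way.

\section{The distance function and a convex weight}\label{sec_r}

Fix $p\in\M^\inter$. By (H3), the formula $r(\exp_pv)=\pair{v,v}^{1/2}$, with $v$ spacelike, defines a smooth positive function $r$ on $\E_p$. By the Gauss lemma, $\nabla r$ is the velocity field of the unit speed spacelike geodesics from $p$. In particular $\pair{\nabla r,\nabla r}=1$ and $\Hess r(\nabla r,\cdot)=0$.

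\subsection{Compactness of superlevel sets}

The first lemma allows us to use functions of $r$ as cutoffs. It is the only place where (H4) enters.

\begin{lemma}\label{lem_compact}
For each $a>0$, the set $\{r\geq a\}$ is a compact subset of $\E_p$.
\end{lemma}

\begin{proof}
It is enough to consider small $a$, and we may assume that $p=(0,x_0)$. Let $\mathcal D\subset T_p\M$ be the maximal domain of $\exp_p$. By (H4), the geodesic from $p$ in a given null direction reaches the open set $\widetilde\M\setminus\M$ at some parameter value. So do the geodesics in nearby directions, at the same parameter value. As the set of null directions is compact, it has a closed conic neighborhood $\mathcal C$ such that $\mathcal D\cap\mathcal C$ is compact. Spacelike vectors outside $\mathcal C$ satisfy $\pair{v,v}\geq c|v|^2$ for some $c>0$. Thus, for small $a$, those with $\pair{v,v}=a^2$ lie in a closed ball contained in $\mathcal D$. It follows that $\{v\in\mathcal D:\pair{v,v}=a^2\}$ is compact, and so is its image $\Gamma=\{r=a\}$.

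Let $x\neq x_0$. Since $\Gamma$ is compact, there is $t_1\in I_x$ such that $[t_1,\infty)\times\{x\}$ misses $\Gamma$, and the same $t_1$ works for all points near $x$. Hence $r(\cdot,x)-a$ has a fixed sign $\sigma(x)=\pm1$ near the upper end of $I_x$, and $\sigma$ is locally constant. For $x$ near $x_0$, the whole line $\R\times\{x\}$ misses $\Gamma$, and normal coordinates at $p$ show that $r(0,x)<a$. So $\sigma=-1$ near $x_0$, and then everywhere, as $M_0$ is connected.

Consequently, if $r(t,x)\geq a$ and $t\geq0$, then $(t',x)\in\Gamma$ for some $t'\geq t$. The case $t\leq0$ is symmetric. Thus $\{r\geq a\}$ is a closed subset of
\[
\{(\theta t,x):(t,x)\in\Gamma,\ 0\leq\theta\leq1\},
\]
which is compact, and is contained in $\E_p$ by \eqref{intervals}.
\end{proof}

\subsection{The Hessian}

Let $k(r)$ equal $\sqrt K\cot(\sqrt Kr)$, $1/r$ or $\sqrt{-K}\coth(\sqrt{-K}r)$, according as $K$ is positive, zero or negative. By (H2), $k(r)$ is smooth on $\E_p$. We have $k'+k^2+K=0$, and $k(r)=1/r+O(r)$ as $r\to0$.

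The next inequality is due to Alexander and Bishop \cite{AB}, see also \cite{AH}. We include a proof by the usual Riccati comparison, cf.\ \cite{EH}. Inequalities between symmetric tensors are meant in the sense of quadratic forms.

\begin{lemma}\label{lem_hess}
On $\E_p$ we have $\Hess r\geq k(r)(g-dr\otimes dr)$.
\end{lemma}

\begin{proof}
Both sides annihilate $\nabla r$. It is therefore enough to compare them on $\dot\gamma^\perp$, where $\gamma$ is a spacelike geodesic from $p$, parametrized by $r$. The $g$-symmetric operator $HX=\nabla_X\nabla r$ on $\dot\gamma^\perp$ satisfies the Riccati equation $H'+H^2+R_\gamma=0$, where $R_\gamma X=R(X,\dot\gamma)\dot\gamma$. Hence $D=H-k$ satisfies
\[
D'=-(H+k)D+K-R_\gamma.
\]
In normal coordinates $y$ at $p$ we have $\Hess(r^2/2)=g+O(|y|^2)$. So $D=O(r)$ as $r\to0$, in a parallel frame along $\gamma$.

Let $X\perp\dot\gamma$ solve $X'=\frac12(H+k)X$, with an arbitrary value at a given point $\gamma(r_0)$. As $\frac12(H+k)=1/r+O(r)$, we have $X=O(r)$. Thus $\pair{DX,X}\to0$ as $r\to0$. Moreover, by (H2),
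\[
\pair{DX,X}'=\pair{D'X,X}+\pair{DX,(H+k)X}=K\pair{X,X}-\pair{R_\gamma X,X}\geq0.
\]
Therefore $\pair{DX,X}\geq0$ at $\gamma(r_0)$.
\end{proof}

\subsection{The weight}

\begin{lemma}\label{lem_weight}
Let $\K\subset\E_p$ be compact. There is $\beta>0$ such that $e^{\beta r}$ is a uniform limit on $\K$ of real functions $\ell\in C^\infty(\E_p)$, each of which satisfies
\begin{equation}\label{convex}
\Hess\ell-\mu g>0\quad\text{and}\quad(\Hess\ell+\mu g)(\nabla\ell,\nabla\ell)>0\quad\text{on }\K
\end{equation}
for some real $\mu\in C^\infty(\E_p)$.
\end{lemma}

\begin{proof}
Take $\beta>\max_\K|k(r)|$, and set $\ell_0=e^{\beta r}$ and $\mu_0=\beta\ell_0k(r)$. On $\K$ we have, using Lemma~\ref{lem_hess},
\begin{gather*}
\Hess\ell_0-\mu_0g\geq\beta\ell_0(\beta-k)\,dr\otimes dr\geq0,\\
(\Hess\ell_0+\mu_0g)(\nabla\ell_0,\nabla\ell_0)=(\beta\ell_0)^3(\beta+k)>0.
\end{gather*}
It remains to make the first inequality strict. As $g$ is positive definite on $\ker dt$, so is $\Hess t+\alpha g$ over $\K$, for a large constant $\alpha$. Then, for large $\lambda$, the functions $\ell_1=e^{\lambda t}$ and $\mu_1=-\alpha\lambda\ell_1$ satisfy
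\[
\Hess\ell_1-\mu_1g=\lambda\ell_1(\Hess t+\alpha g+\lambda\,dt\otimes dt)>0\quad\text{on }\K.
\]
Now $(\ell,\mu)=(\ell_0+\epsilon\ell_1,\mu_0+\epsilon\mu_1)$ satisfies \eqref{convex} for all small $\epsilon>0$.
\end{proof}

\section{Estimates in the exterior of the double null cone}\label{sec_est}

Throughout this section $P=\Box+V$ with $V\in C^\infty(\M)$.

\subsection{The Carleman estimate}

Condition \eqref{convex} is a form of H\"ormander's pseudoconvexity \cite[Chapter 28]{Ho4}, and it leads to a Carleman estimate by a standard computation.

\begin{lemma}\label{lem_carleman}
Suppose that \eqref{convex} holds on a compact set $\K\subset\E_p$. There is $C>0$ such that, for all large $s$ and all $w\in\W$ supported in $\K$,
\[
s\int e^{2s\ell}\big(|dw|^2+s^2|w|^2\big)\leq C\int e^{2s\ell}|Pw|^2.
\]
\end{lemma}

\begin{proof}
Put $v=e^{s\ell}w$, $Y=\nabla\ell$ and $m=\div Y-2\mu$. Then
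\[
e^{s\ell}Pw=L_1v+sL_2v+(2s\mu+V)v,
\]
where $L_1v=\Box v-s^2\pair{Y,Y}v$ and $L_2v=2Yv+mv$. Suppose first that $v$ is real. Integration by parts gives no boundary terms, since $v$ and $dv$ vanish on $\p\M$. Using
\begin{align*}
2\pair{\nabla v,\nabla(Yv)}&=2\Hess\ell(\nabla v,\nabla v)+Y\pair{\nabla v,\nabla v},\\
Y\pair{Y,Y}&=2\Hess\ell(Y,Y),
\end{align*}
we obtain
\begin{align*}
\int\Box v\,L_2v&=\int\pair{\nabla v,\nabla L_2v}=\int 2(\Hess\ell-\mu g)(\nabla v,\nabla v)+\tfrac12(\Box m)v^2,\\
-\int\pair{Y,Y}v\,L_2v&=\int\big(\div(\pair{Y,Y}Y)-m\pair{Y,Y}\big)v^2=\int2(\Hess\ell+\mu g)(Y,Y)\,v^2.
\end{align*}
By \eqref{convex}, there is $c>0$ such that, for large $s$,
\[
\int|L_1v+sL_2v|^2\geq2s\int L_1v\,L_2v\geq cs\int\big(|dv|^2+s^2|v|^2\big).
\]
As $L_1$ and $L_2$ have real coefficients, the inequality between the outer terms holds for complex $v$ too. The squared $L^2$-norm of $(2s\mu+V)v$ is at most $Cs^2\int|v|^2$, and is absorbed for large $s$. We conclude by noting that $e^{s\ell}dw=dv-sv\,d\ell$.
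\end{proof}

\subsection{A local and a global estimate}

\begin{proposition}\label{prop_local}
Let $p\in\M^\inter$ and let $\K\subset\E_p$ be compact. There is a compact set $\K'\subset\E_p$ such that for every $\delta>0$,
\[
\|w\|_{H^1(\K)}\leq C_\delta\|Pw\|_{L^2(\K')}+\delta\|w\|_{H^1(\K')},\qquad w\in\W.
\]
In particular, if $Pw=0$ on $\K'$, then $w=0$ in the interior of $\K$.
\end{proposition}

\begin{proof}
Choose $a>0$ with $r\geq4a$ on $\K$. The set $\K'=\{r\geq a\}$ is compact by Lemma~\ref{lem_compact}. Lemma~\ref{lem_weight} gives a weight $\ell$ satisfying \eqref{convex} on $\K'$, and constants $b$ and $c>0$, such that
\[
\ell\geq b\ \text{ on }\K,\qquad\ell\leq b-c\ \text{ on }\{a\leq r\leq3a\}.
\]
Let $\chi$ be a smooth function of $r$ that equals $0$ for $r\leq2a$ and $1$ for $r\geq3a$, extended by zero to $\M$. Then $P(\chi w)=\chi Pw+[\Box,\chi]w$, where the commutator is of first order and is supported in $\{2a\leq r\leq3a\}$. Lemma~\ref{lem_carleman}, applied to $\chi w$, yields
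\[
\|w\|_{H^1(\K)}\leq Ce^{Cs}\|Pw\|_{L^2(\K')}+Ce^{-cs}\|w\|_{H^1(\K')}.
\]
It remains to take $s$ large.
\end{proof}

\begin{proposition}\label{prop_global}
For all large $T$,
\[
\max_{|t|\leq T}E(w,t)\leq C_T\|Pw\|_{L^2(Q_T)},\qquad w\in\W.
\]
In particular, $P$ is injective on $\W$.
\end{proposition}

\begin{proof}
Let $p_1\neq p_2$ be points of $S_0^\inter$. By \eqref{intervals}, the open sets $\E_{p_1}$ and $\E_{p_2}$ cover $S_0$. Hence $Q_\eta=\K_1\cup\K_2$ for some $\eta>0$ and compact sets $\K_j\subset\E_{p_j}$. Let $\K_j'$ be given by Proposition~\ref{prop_local}, and let $T\geq\eta$ be so large that $\K_1'\cup\K_2'\subset Q_T$. Denote the maximum in the statement by $E_*$. Averaging \eqref{energy} over $|t'|\leq\eta$, and then using Proposition~\ref{prop_local}, we get
\[
E_*\leq C\big(\|w\|_{H^1(Q_\eta)}+\|Pw\|_{L^2(Q_T)}\big)\leq C_\delta\|Pw\|_{L^2(Q_T)}+C'\delta E_*,
\]
with $C'$ independent of $\delta$. Take $\delta=1/(2C')$.
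\end{proof}

\section{Proof of Theorem~\ref{t0}}\label{sec_proof}

We first show that a local operator cannot gain a derivative.

\begin{lemma}\label{lem_zero}
Let $S$ be one of the slices $S_t$ and let $O\subset S^\inter$ be open. Suppose that a linear map $A:C_c^\infty(O)^2\to H^1(S)$ satisfies, for all $\phi$,
\[
\supp A\phi\subset\supp\phi\quad\text{and}\quad\|A\phi\|_{H^1(S)}\leq C\|\phi\|_{L^2(S)}.
\]
Then $A=0$.
\end{lemma}

\begin{proof}
Let $B\subset S^\inter$ be a small open coordinate ball. Choose $\chi_j\in C_c^\infty(B)$ with $0\leq\chi_j\leq1$, such that on each compact subset of $B$ we have $\chi_j=1$ for all large $j$. Then $\chi_j\phi$ converges in $L^2$, so $A(\chi_j\phi)$ converges in $H_0^1(B)$. The difference
\[
A\phi-A(\chi_j\phi)=A((1-\chi_j)\phi)
\]
vanishes near any given compact subset of $B$ for large $j$. Hence the limit is $A\phi|_B$, and the trace of $A\phi$ on $\p B$ is zero. Varying the radius of $B$ and integrating in polar coordinates, we find that $A\phi=0$ on $B$.
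\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0}]
Write $P_j=\Box+V_j$ and fix a slice $S$. For $\phi\in C_c^\infty(S^\inter)^2$, let $u_\phi$ be the solution of $P_1u=0$ that vanishes on $\p\M$ and has data $\phi$ on $S$. Since $\mathscr C(V_1)\subset\mathscr C(V_2)$, some smooth solution $\tilde u$ of $P_2\tilde u=0$ has the same Cauchy data on $\p\M$ as $u_\phi$. Then $w_\phi=\tilde u-u_\phi$ satisfies
\begin{equation}\label{diff}
w_\phi\in\W,\qquad P_2w_\phi=(V_1-V_2)u_\phi.
\end{equation}
By Proposition~\ref{prop_global}, these conditions determine $w_\phi$ from $u_\phi$. In particular, $A\phi=w_\phi|_S$ is linear in $\phi$. The same proposition and \eqref{L2} give, with $T$ large,
\[
\|A\phi\|_{H^1(S)}\leq C\|u_\phi\|_{L^2(Q_T)}\leq C'\|\phi\|_{L^2(S)}.
\]

Next we show that $\supp A\phi\subset\supp\phi$. Let $q\in S\setminus\supp\phi$ and $p\in\supp\phi$. Then $q$ has a compact neighborhood $\K\subset\E_p$. Let $\K'\subset\E_p$ be given by Proposition~\ref{prop_local} for $P_2$. As the causal relation is closed, $p$ has a neighborhood $U_p\subset S^\inter$ none of whose points is causally related to a point of $\K'$. If $\psi\in C_c^\infty(U_p)^2$, then $u_\psi=0$ on $\K'$ by \eqref{speed}. So $P_2w_\psi=0$ on $\K'$, and $w_\psi=0$ near $q$. A partition of unity subordinate to the sets $U_p$ writes $\phi$ as a finite sum of such $\psi$. Hence $A\phi=0$ near $q$.

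Lemma~\ref{lem_zero} now shows that $w_\phi|_S=0$, for every slice $S$ and every $\phi$.

Finally, let $p\in S_{t_0}^\inter$ and choose data $\phi$ on $S_{t_0}$ with $\phi_0(p)=1$. For $t$ near $t_0$, the data of $u_\phi$ on $S_t$ are compactly supported in $S_t^\inter$, by \eqref{speed}. These data give rise to the same functions $u_\phi$ and $w_\phi$. Thus $w_\phi$ vanishes on all these slices, and \eqref{diff} gives
\[
(V_1-V_2)(p)=(P_2w_\phi)(p)=0.
\]
So $V_1=V_2$ in $\M^\inter$, and by continuity on $\M$.
\end{proof}

\section{The local-in-time result}\label{sec_local}

Let now $M=[-T,T]\times M_0$, where $M_0$ is compact and connected with smooth boundary. Let $g=c(t,x)(-dt^2+g_0(t,x))$, where $c>0$ is smooth and $g_0(t,\cdot)$ is a smooth family of Riemannian metrics. Write $\Sigma=(-T,T)\times\p M_0$. For $f\in C_c^\infty(\Sigma)$, let $u_j^f$ be the smooth solution of $P_ju=0$ with $u|_\Sigma=f$ that vanishes near $t=-T$. The Dirichlet-to-Neumann map is $\Lambda_{V_j}f=\p_\nu u_j^f|_\Sigma$. For an open interval $I\subset(-T,T)$ we set
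\[
\mathbb D_I=\{p\in M^\inter:\overline{\E_p}\subset I\times M_0\}.
\]
The following is the strengthened result in \cite[Section 2]{AFO1}, again without the two additional hypotheses.

\begin{theorem}\label{t1}
Suppose that $(M,g)$ satisfies (H2)--(H3), and that $\mathbb D_{(-T,T_0)}$ is non-empty for some $|T_0|<T$. Let $V_1,V_2\in C^\infty(M)$. If $\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$ on $\mathbb D_{(T_0,T)}$.
\end{theorem}

Here the existence of $w_\phi$ is no longer immediate from the hypothesis. We obtain it by approximation, and for this we extend the estimates to functions of finite energy. Let $\W_I$ consist of those
\[
w\in C(\bar I;H_0^1(M_0))\cap C^1(\bar I;L^2(M_0))
\]
whose extension by zero across $I\times\p M_0$ satisfies $\Box w\in L^2$. It is a Banach space with the norm $\max_{\bar I}E(w,t)+\|\Box w\|_{L^2}$.

\begin{lemma}\label{lem_finite}
The set $\mathbb D_I$ is open, and Proposition~\ref{prop_local} holds for $p\in\mathbb D_I$ and $w\in\W_I$. If $\mathbb D_I$ is non-empty, then
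\begin{equation}\label{global_I}
\max_{t\in\bar I}E(w,t)\leq C\|Pw\|_{L^2(I\times M_0)},\qquad w\in\W_I.
\end{equation}
\end{lemma}

\begin{proof}
A causal path followed by a timelike one can be replaced by a timelike path, and the chronological relation is open \cite[Section 2.2]{AFS}. By the first fact, an interior point $p$ lies in $\mathbb D_I$ exactly when its chronological future and past each contain a slice $S_t$ with $t\in I$. By the second fact and compactness of the slices, this is an open condition.

Let $p\in\mathbb D_I$. Extend $M$ to a slightly larger manifold without boundary on which $dt$ is timelike. No inextendible causal geodesic of the extension can remain in the compact set $M$ in either direction. This takes the place of (H4) in Lemma~\ref{lem_compact}, so Section~\ref{sec_r} applies to $p$.

Let $w\in\W_I$, and let $a$ and $\chi$ be as in the proof of Proposition~\ref{prop_local}. Then $\chi w$ is a limit of functions in $C_c^\infty(\{r>a\}\cap M^\inter)$ for the norm $\|\cdot\|_{H^1}+\|\Box\cdot\|_{L^2}$. This follows from Friedrichs' lemma \cite[Lemma 17.1.5]{Ho3}, applied in charts to the zero extension, with mollifiers that move the support away from $\Sigma$ into $M$. So Lemma~\ref{lem_carleman} holds for $\chi w$, and Proposition~\ref{prop_local} follows as before. The energy estimate \eqref{energy} is valid for functions of finite energy. Hence the proof of Proposition~\ref{prop_global}, with two points of $\mathbb D_I$ on a common slice, gives \eqref{global_I}.
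\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $I=(T_0,T)$ and $Q=I\times M_0$. Let $u\in C^\infty(M)$ satisfy $P_1u=0$ and $u|_\Sigma=0$. We claim that $u_1^{f_j}\to u$ in $L^2(Q)$ for some sequence $f_j\in C_c^\infty(\Sigma)$.

By the Hahn--Banach theorem, it is enough to show that $\int_QFu=0$ whenever $F\in L^2(Q)$ satisfies $\int_QFu_1^f=0$ for all $f$. Extend $F$ by zero. Let $v$ be the finite energy solution of $P_1v=F$ on $M$ with $v|_\Sigma=0$ and zero data at $t=T$. It satisfies $\p_\nu v\in L^2(\Sigma)$, see \cite{LLT}. Green's formula gives $\int_\Sigma f\,\p_\nu v=0$ for all $f$, so $\p_\nu v=0$. Thus $v$ restricts to an element of $\W_{(-T,T_0)}$ with $P_1v=0$, and \eqref{global_I} shows that $v=0$ for $t\leq T_0$. Green's formula now gives $\int_QFu=0$, and the claim is proved.

As $\Lambda_{V_1}=\Lambda_{V_2}$, the functions $w_j=u_2^{f_j}-u_1^{f_j}$ belong to $\W_I$. They satisfy $P_2w_j=(V_1-V_2)u_1^{f_j}$. By \eqref{global_I}, they converge to some $w\in\W_I$ with $P_2w=(V_1-V_2)u$ on $Q$, and there is only one such $w$. This is \eqref{diff}, with $\W_I$ in place of $\W$.

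By Lemma~\ref{lem_finite}, the argument that follows \eqref{diff} now applies to data supported in $O=S\cap\mathbb D_I$, and gives $w_\phi|_S=0$ for such data. Since $\mathbb D_I$ is open, the data of $u_\phi$ on nearby slices are again supported in $\mathbb D_I$. Hence $w_\phi=0$ near $S$, and so $(V_1-V_2)\phi_0=0$. Therefore $V_1=V_2$ on $\mathbb D_I$.
\end{proof}

\appendix
\section{Closedness of the causal relation}\label{app}

Causal paths in a compact slab, parametrized by $t$, are uniformly Lipschitz, and their uniform limits are Lipschitz causal paths \cite[Section 2.3]{AFS}. So the causal relation defined by Lipschitz paths is closed. In the presence of a boundary, piecewise smooth paths may define a smaller relation \cite[Appendix B]{AFS}. We check that this does not happen if (H3) holds with $\E_p$ defined by piecewise smooth paths. In the setting of Section~\ref{sec_local} the same argument works in $\{|t|<T\}$, which is the only region where closedness is used.

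Let $\gamma$ be a Lipschitz causal path and let $y=\gamma(t_0)$. By compactness and transitivity, it is enough to show that $\gamma(t)\notin\E_y$ for $t$ near $t_0$. Let $\log_y$ be the inverse of the exponential map of $\widetilde\M$ on a convex normal neighborhood of $y$. For $t\neq t_0$ near $t_0$, the vector $\log_y\gamma(t)$ is causal, see \cite[Proposition 4.5.1]{HE} and \cite[Section 2.3]{AFS}. This settles the case $y\in\M^\inter$.

If $y\in\p\M$, let $U$ be a small product of an interval and a half ball, centered at $y$. The set $\E_y\cap U$ is connected, since each of its points is joined within it, along $\p_t$, to the punctured half ball in $S_{t_0}$. Both $\log_y$ and the inverse $\exp_y^{-1}$ given by (H3) are continuous on this set, so the subset where they agree is closed. It is also open, because the exponential map of $\widetilde\M$ is injective on the open range of $\log_y$. It is non-empty, because it contains the points close to $y$ on the inward normal geodesic. Hence $\log_y$ is spacelike on all of $\E_y\cap U$, and $\gamma(t)\notin\E_y$ for $t$ near $t_0$.

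\end{document}
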